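\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\title{A Short Proof of Integrality\\ for Actions of Pointed Hopf Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{que}[theorem]{Question}
\newcommand{\demo}{\noindent{\bf Proof. }}
\newcommand{\edemo}{\quad\mbox{$\Box$}\medskip}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\chr}{char}
\begin{document}
\maketitle

\section{Introduction}

We fix a field $k$ and a Hopf algebra $H$ of finite dimension $d$ over $k$,
with comultiplication $\Delta h=\sum h_{(1)}\otimes h_{(2)}$, counit
$\varepsilon$ and antipode $S$.

\begin{dfn}
An $H$-module algebra is a unital $k$-algebra $A$ with a left $H$-module
structure such that $h(uv)=\sum(h_{(1)}u)(h_{(2)}v)$ and
$h1=\varepsilon(h)1$. Its subalgebra of invariants is
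$$A^H=\{\,u\in A \mid hu=\varepsilon(h)u \text{ for all } h\in H\,\}.$$
\end{dfn}

\begin{dfn}
$H$ is pointed if its simple subcoalgebras, or equivalently its simple
comodules, all have dimension one.
\end{dfn}

The nonzero $g\in H$ with $\Delta g=g\otimes g$ are linearly independent and
form a group $G$. This finite group acts on $A$ by automorphisms, and $A^G$
denotes its fixed subalgebra. These facts can be found in \cite{Mo}, which is
also the source of the following problem.

\begin{que}[\cite{Mo}, 4.2.6]\label{que}
Must a commutative $H$-module algebra $A$ be integral over $A^H$?
\end{que}

In general the answer is no \cite{AT,Z}. The main theorem of Artamonov and
Totok \cite{AT} says that it is yes when $H$ is pointed, $A$ is affine, and
either $\chr k>0$, or $H$ is commutative, or $A$ is a domain. Our purpose is to
give a short proof of that theorem. As in Question \ref{que}, the algebra $A$
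is commutative unless we say otherwise.

Two wider results are known. We do not use them.

\begin{theorem}[Zhu \cite{Z}]
$A$ is integral over $A^H$ if $S^2=\mathrm{id}$ and $d\ne0$ in $k$, and also if
$\chr k>0$ and the coradical of $H$ is cocommutative.
\end{theorem}

\begin{theorem}[Skryabin \cite{Sk}, 2.5 and 2.7]
$A$ is integral over $A^H$ if $\chr k>0$, and also if $A$ has no nonzero
$H$-stable nil ideal.
\end{theorem}

The hardest of the three cases is that of a domain in characteristic zero. The
argument of \cite{AT} climbs the coradical filtration by means of the
Taft--Wilson theorem; at each step it applies Noether normalization and expands
the powers of a derivation. Skryabin proves that certain characteristic
polynomials have invariant coefficients, using the freeness of a finite
dimensional Hopf algebra over its commutative coideal subalgebras. Etingof
\cite{E} passes to the field of fractions, attaches a bimodule to the action,
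computes its tensor square, and deduces the invariance of minimal polynomials.
The last two methods do not need $H$ to be pointed. For pointed $H$, Etingof
and Walton \cite[\S3]{EW} derived the equality $A^H=A^G$ from Skryabin's theorem
and the Taft--Wilson theorem.

We prove this equality directly, by comparing the degrees of the two sides of
one polynomial identity, (\ref{key}) below. Integrality is then the classical
statement for the finite group $G$. No induction, localization, normalization
or freeness theorem is involved. All three cases are read off from one
triangular matrix, and the result, Theorem \ref{main}, is slightly stronger
than that of \cite{AT}: $A$ need not be affine, and ``domain'' is weakened to
``reduced''.

The ideas in the other two cases are old. Raising to $p$-th powers is used in
\cite{AT} and in \cite[2.7]{Sk}. Proposition \ref{trace} is a case of the
classical fact that the regular character of an involutory Hopf algebra is an
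integral (see \cite{L}); we include its proof. We have not found the degree
argument in the literature, though its ingredients are familiar. Identity
(\ref{move}) is standard, and similar uses of the antipode occur in \cite{E}.
Degrees of exponential series are a common tool in the study of locally
nilpotent derivations.

\section{The main theorem}

In this section $H$ is pointed. We write $E$ for the identity matrix of size
$d$.

Regard $H$ as a right comodule over itself. The factors of a composition series
are one-dimensional, so $H$ has a basis $e_1,\dots,e_d$ for which
$$\Delta e_j=\sum_i e_i\otimes c_{ij},\qquad c_{ij}=0\ \text{ for } i>j.$$
Coassociativity and the two counit axioms give
\begin{equation}\label{coef}
\Delta c_{ij}=\sum_l c_{il}\otimes c_{lj},\qquad
\varepsilon(c_{ij})=\delta_{ij},\qquad
e_j=\sum_i\varepsilon(e_i)c_{ij}.
\end{equation}
Thus the entries of the triangular matrix $C=(c_{ij})$ span $H$, and its
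diagonal entries lie in $G$. By (\ref{coef}), the map
$$\rho:A\to M_d(A),\qquad \rho(u)=(c_{ij}u),$$
is an algebra homomorphism, and $u\in A^H$ if and only if $\rho(u)=uE$. For
$a\in A^G$ every diagonal entry of $\rho(a)$ equals $a$, so
\begin{equation}\label{nil}
\rho(a)=aE+N,\qquad N^d=0.
\end{equation}

One auxiliary statement is needed, and only in the second case.

\begin{prop}\label{trace}
If $H$ is commutative, then $t=\tr C$ satisfies $ht=\varepsilon(h)t$ for all
$h\in H$.
\end{prop}

\demo
Let $L(h)\in M_d(k)$ be the matrix of left multiplication by $h$ in the basis
$(e_j)$. In matrix form the equalities $\Delta(he_j)=\Delta(h)\Delta(e_j)$ read
$CL(h)=\sum L(h_{(1)})\,h_{(2)}C$. Hence
$$\sum L(Sh_{(1)})\,C\,L(h_{(2)})
 =\sum L\bigl(S(h_{(1)})h_{(2)}\bigr)\,h_{(3)}C=hC.$$
Taking traces, we get
$ht=\tr\bigl(C\,L(\sum h_{(2)}S(h_{(1)}))\bigr)=\varepsilon(h)t$, the last step
by commutativity of $H$.
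\edemo

\begin{theorem}\label{inv}
Let $a\in A^G$.
\begin{enumerate}
\item If $\chr k=p>0$ and $q\ge d$ is a power of $p$, then $a^q\in A^H$.
\item If $\chr k=0$ and $H$ is commutative, then $a\in A^H$.
\item If $\chr k=0$ and $A$ has no nonzero nilpotent elements, then $a\in A^H$.
\end{enumerate}
\end{theorem}

\demo
1. By (\ref{nil}), $\rho(a^q)=a^qE+N^q=a^qE$.

\smallskip
2. By Proposition \ref{trace}, $ta\in A^H$. But $ta=\tr\rho(a)=da$, and $d\ne0$
in $k$.

\smallskip
3. Let $H$ act coefficientwise on the power series ring $A[[s]]$, which is then
an $H$-module algebra. For $h\in H$ put
$$P_h(s)=e^{-sa}\,h(e^{sa}).$$
By (\ref{nil}), $\rho(e^{sa})=e^{sa}e^{sN}$, so the $P_{c_{ij}}$ are the
entries of $e^{sN}$. Since $N^d=0$ and the $c_{ij}$ span $H$, every $P_h$ is a
polynomial of degree less than $d$. Suppose that $N\ne0$, and choose $h$ for
which the degree $r$ of $P_h$ is largest. Then $r\ge1$, because $N$ is the
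coefficient of $s$ in $e^{sN}$.

For any elements $u,v$ of an $H$-module algebra,
\begin{equation}\label{move}
(hu)\,v=\sum h_{(1)}\bigl(u\cdot S(h_{(2)})v\bigr),
\end{equation}
as the right side expands to $\sum(h_{(1)}u)\bigl(h_{(2)}S(h_{(3)})v\bigr)$.
Take $u=e^{sa}$ and $v=h(e^{-sa})$. We have $x(e^{\pm sa})=e^{\pm sa}P_x(\pm s)$
for every $x\in H$, so the exponentials cancel on each side, leaving
\begin{equation}\label{key}
P_h(s)\,P_h(-s)=\sum h_{(1)}\Bigl(P_{S(h_{(2)})h}(-s)\Bigr).
\end{equation}
The right side has degree at most $r$, since $H$ acts on coefficients. On the
left the coefficient of $s^{2r}$ is $(-1)^rb^2\ne0$, where $b$ is the leading
coefficient of $P_h$. So $2r\le r$, a contradiction. Hence $N=0$, that is,
$a\in A^H$.
\edemo

The theorem of Artamonov and Totok follows at once.

\begin{theorem}\label{main}
Let $H$ be a finite dimensional pointed Hopf algebra and $A$ a commutative
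$H$-module algebra. Then $A$ is integral over $A^H$ in each of the following
cases:
\begin{enumerate}
\item $\chr k>0$;
\item $H$ is commutative;
\item $A$ is reduced, for instance an integral domain.
\end{enumerate}
\end{theorem}

\demo
Each $u\in A$ is a root of the monic polynomial $\prod_{g\in G}(T-gu)$, whose
coefficients lie in $A^G$. By Theorem \ref{inv}, each element of $A^G$ has a
positive power in $A^H$. It remains to apply transitivity of integral
dependence.
\edemo

Theorem \ref{inv} also shows that $A^H=A^G$ in cases 2 and 3 when $\chr k=0$.

\section{Counterexamples}

The following examples explain the hypotheses on $A$. They play no part in the
proof.

\medskip
\noindent{\bf Example 3.1} (\cite{AT}, \S3). Let $\chr k=0$, and let $H$ be
Sweedler's four-dimensional Hopf algebra. It is generated by $g\in G$ and $x$,
with $g^2=1$, $x^2=0$, $xg=-gx$ and $\Delta x=g\otimes x+x\otimes1$. It acts on
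$A=k[y,z]/(z^2)$ by $gy=y$, $gz=-z$, $xy=z$, $xz=0$. Here $A^G=k[y]$ and
$x(y^n)=ny^{n-1}z$, so $A^H=k$ and integrality fails. For $a=y$ we find
$P_x(s)=zs$. Its leading coefficient has square zero, which is the one way in
which (\ref{key}) can fail to give a contradiction.

\medskip
\noindent{\bf Example 3.2.} Commutativity of $A$, which is used in the proof in
\cite{AT} but not repeated in the statement there, cannot be omitted. Over any
field, let the group $G$ of order two act on the free algebra
$A=k\langle y,z\rangle$ by exchanging $y$ and $z$. Then $H=kG$ is pointed and
commutative, and $A$ is affine without zero divisors. Suppose that
$y^n+b_1y^{n-1}+\dots+b_n=0$ with all $b_i\in A^G$. Then $b_n\in Ay$, and by
invariance $b_n\in Ay\cap Az=0$. Cancelling $y$ and repeating, we arrive at
$1=0$.

\section{Conclusion}

The degree argument uses little about $H$ and $A$, and it gives the following
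statement with almost no change. Over an algebraically closed field, the case
of an Azumaya algebra whose centre is a domain is due to Etingof and Walton
\cite[\S3]{EW}. For other results on central invariants see \cite{T,E} and the
survey \cite{Sk2}.

\begin{theorem}\label{central}
Let $\chr k=0$, let $H$ be any finite dimensional Hopf algebra, and let $A$ be a
semiprime $H$-module algebra, not necessarily commutative. If $a$ is central in
$A$ and $ha=\varepsilon(h)a$ for all $h$ in the coradical of $H$, then
$a\in A^H$.
\end{theorem}

\demo
A composition series of the comodule $H$ now makes $C$ block triangular, with
the entries of the diagonal blocks in the coradical. So (\ref{nil}) still
holds, and $aE$ commutes with $N$. Suppose that $N\ne0$, and define $P_h$, $h$,
$r\ge1$ and $b\ne0$ as in the proof of Theorem \ref{inv}. For $w\in A$, apply
(\ref{move}) with $u=e^{sa}$ and $v=w\cdot h(e^{-sa})$. Since $e^{\pm sa}$ are
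central and $S$ reverses comultiplication, we obtain
$$P_h(s)\,w\,P_h(-s)=\sum h_{(1)}\Bigl(\bigl(S(h_{(3)})w\bigr)\,
P_{S(h_{(2)})h}(-s)\Bigr).$$
Comparing coefficients of $s^{2r}$ gives $bwb=0$ for all $w$. This is
impossible in a semiprime algebra.
\edemo

The hypothesis in Skryabin's theorem concerns only $H$-stable ideals, which
suggests a question that our argument does not answer.

\begin{que}
Does Theorem \ref{central} hold for every $A$ without nonzero nilpotent
$H$-stable ideals?
\end{que}

\begin{thebibliography}{99}
\bibitem{AT}
V. A. Artamonov, A. A. Totok, Actions of pointed Hopf algebras,
arXiv:q-alg/9611017 (1996).
\bibitem{E}
P. Etingof, Galois bimodules and integrality of PI comodule algebras over
invariants, {\it J. Noncommut. Geom.} {\bf 9} (1995+20), 567--602;
arXiv:1306.3821.
\bibitem{EW}
P. Etingof, C. Walton, Pointed Hopf actions on fields, I,
{\it Transform. Groups} {\bf 20} (2015), 985--1013; arXiv:1403.4673.
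\bibitem{L}
R. G. Larson, Characters of Hopf algebras, {\it J. Algebra} {\bf 17} (1971),
352--368.
\bibitem{Mo}
S. Montgomery, ``Hopf Algebras and Their Actions on Rings,'' CBMS, No. 82,
Amer. Math. Soc., 1993.
\bibitem{Sk}
S. Skryabin, Invariants of finite Hopf algebras, {\it Adv. Math.} {\bf 183}
(2004), 209--239; arXiv:math/0209046.
\bibitem{Sk2}
S. Skryabin, Subrings of invariants for actions of finite-dimensional Hopf
algebras, {\it J. Math. Sci.} {\bf 256} (2021), 160--198; arXiv:1903.06358.
\bibitem{T}
A. A. Totok, Actions of Hopf algebras, {\it Sb. Math.} {\bf 189} (1998),
147--157.
\bibitem{Z}
S. Zhu, Integrality of module algebras over its invariants, {\it J. Algebra}
{\bf 180} (1996), 187--205.
\end{thebibliography}
\end{document}
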